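# Edge detection on the sphere by comparison with the plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schoppert showed that directional polynomial wavelets on the sphere detect the position and orientation of a smooth edge. We give a short, self-contained proof of his estimates and his asymptotic formula, under weaker hypotheses. Up to an error $O(1/N)$, the wavelet is a planar wavelet and the region is a half-plane, and the planar coefficient is given by Fourier inversion. The original lower bound needs a correction near the zeros of the directionality function. We prove the corrected bound and show that the uncorrected one holds only in the isotropic case.

## 1. Setting and results

### Wavelets

Fix an integer $K\ge1$ and a real window $\kappa\not\equiv0$ supported in $[1/2,2]$. Put $(\eta,\omega)=(1,\pi/2)$ for odd $K$ and $(\eta,\omega)=(i,0)$ for even $K$. The index $k$ runs over $\{1-K,3-K,\dots,K-1\}$. Let
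$$
b_k=\left[2^{1-K}\binom{K-1}{(K-1-k)/2}\right]^{1/2},\qquad \chi(\gamma)=\sum_k b_ke^{ik\gamma}.
$$
The directionality function $\chi$ is real and even, and $\chi(\gamma+\pi)=(-1)^{K-1}\chi(\gamma)$.

In colatitude $\theta$ and longitude $\varphi$, the spherical harmonics are given for $0\le k\le n$ by
$$
Y_n^k=(-1)^k\sqrt{\frac{2n+1}{4\pi}\frac{(n-k)!}{(n+k)!}}\,\sin^k\theta\,P_n^{(k)}(\cos\theta)\,e^{ik\varphi},\qquad Y_n^{-k}=(-1)^k\overline{Y_n^k},
$$
where $P_n$ is the Legendre polynomial. For integers $N\ge2K$, the directional wavelet of [3, 4] is
$$
\Psi_N=\eta\sum_n\sqrt{\frac{2n+1}{8\pi^2}}\;\kappa(n/N)\sum_k b_kY_n^k .
$$
It is real and has mean zero. For $N<2K$ the definition is slightly modified, and we only use that $\Psi_N$ is a polynomial.

For $x\in\mathbb S^2$ and a unit tangent vector $r$ at $x$, let $R$ be the rotation with $Re_3=x$ and $Re_1=r$. The wavelet coefficient of a set $A\subset \mathbb S^2$ is the surface integral
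$$
W_N(x,r)=\int_A\overline{\Psi_N(R^{-1}y)}\,dy .
$$
Let $d$ be the geodesic distance from $x$ to $\partial A$. Put $\varsigma=1$ if $x\in A$ and $\varsigma=-1$ otherwise, and let $s=\varsigma d$ be the signed distance.

### Edges

Let $A$ be one of the two regions bounded by a simple closed unit-speed curve $v:[0,L]\to\mathbb S^2$. Suppose that on an interval $[a,b]$ the curve is $C^2$ and
$$
|v'(t)-v'(t')|\le\tfrac14\qquad(t,t'\in[a,b]).\tag{1}
$$
Orient the curve so that $A$ lies on its left. Thus, with $\nu=v\times v'$ and $a<t<b$, the point $v(t)\cos\varepsilon+\nu(t)\sin\varepsilon$ lies in $A$ for small $\varepsilon>0$ and outside $A$ for small $\varepsilon<0$.

Define $\phi^*\in(0,\pi/2]$ by $1/\sin\phi^*=\max_{[a,b]}|v''|$. Fix a small $\delta>0$, and let $d_\delta>0$ be a lower bound for the geodesic distance between $v([a+\delta,b-\delta])$ and $v([0,L]\setminus(a,b))$. Put
$$
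B=\max(1/\sin\phi^*,\;2/d_\delta)\ge1 .
$$

Call $x$ *admissible* if $d\le\phi^*/4$ and $x$ has a nearest boundary point $v(p)$ with $p\in[a+\delta,b-\delta]$. Then $v'(p)$ is tangent to the sphere at $x$, because $x\cdot v(t)$ is maximal at $t=p$. Let $\gamma$ be the counterclockwise angle from $v'(p)$ to $r$.

### Known results

Schoppert [1, Theorems 4.3 and 4.4] assumes that $v\in C^3([a,b])$, imposes smallness conditions that imply (1), and takes $\kappa\in C^{3q-1}$ (or $\kappa\in C^q$ if $K=1$). For admissible $x$ he makes three assertions. The first two, for $\ell\in\mathbb N$ and $q=K+\max(5,1+\lceil\ell(\ell+4)/2\rceil)$, are
$$
|W_N|\le c_2\Big(1+\max_{[a,b]}|v'''|\Big)(1+Nd)^{-\ell}\qquad\text{for large }N,\tag{U}
$$
$$
|W_N|\ge c_1|\chi(\gamma)|\qquad\text{if }Nd\in I\text{ and }N\ge N_0,\tag{L}
$$
where $c_1>0$ and $I\subset(0,\infty)$ is a nonempty open interval. The third, for $q=K+5$ and $\phi=\arcsin(1/|v''(p)|)$, is
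$$
W_N=\sqrt{\frac{\sin\phi}{2\pi^3\sin(\phi-s)}}\;\chi(\gamma)\,\varsigma^K\int\kappa(t)\cos\Big(Nd\,t+\frac d2-\omega\Big)\frac{dt}t+O(N^{-1}).\tag{A}
$$

His proof combines three substantial ingredients:

- a localization bound for $\Psi_N$, derived from the theory of zonal kernels [5, Theorem 2.6.7];
- the same assertions for spherical caps, imported from the separate paper [2];
- an approximation of $A$ by osculating caps, which takes several pages of third-order coordinate estimates.

Later work treats localization in higher dimensions [6] and curvelet coefficients of caps [7]. I know of no other proof for general curves.

### Results

From now on, $C$ and the implied constants depend only on $\kappa$, $K$ and the order of smoothness in use. Define the edge profile
$$
F(\sigma)=\frac1{\sqrt{2\pi^3}}\int\kappa(t)\cos(\sigma t-\omega)\,\frac{dt}t,\qquad\text{so that }F(-\sigma)=(-1)^KF(\sigma).
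$$

**Theorem.** *The following hold for all $N\ge1$ and all directions $r$.*

**(a)** *If $\kappa\in C^{\ell+2}$ with $\ell\in\mathbb N$, then $|W_N|\le C(1+Nd)^{-\ell}$ for all $x$. Here $A$ may be any measurable set with nonempty boundary.*

**(b)** *If $\kappa\in C^5$ and $x$ is admissible, then*
$$
|W_N-\chi(\gamma)F(Ns)|\le CB/N.\tag{2}
$$
*Formula (A) also holds, with error at most $CB/N$.*

**(c)** *If $\kappa\in C^5$, there are $c_1>0$ and a nonempty open interval $I\subset(0,\infty)$, depending only on $\kappa$, such that for admissible $x$ with $Nd\in I$,*
$$
|W_N|\ge2c_1|\chi(\gamma)|-CB/N .
$$
*In particular, $|W_N|\ge c_1|\chi(\gamma)|$ once $N|\chi(\gamma)|\ge N_0:=CB/c_1$.*

The hypotheses of [1] imply ours, since there $q\ge6$, and also $q\ge\ell+2$ in (U). So the theorem contains (U) and (A). For $K=1$ we have $\chi\equiv1$, and it contains (L).

For $K\ge2$, part (c) has $N|\chi(\gamma)|\ge N_0$ where (L) has $N\ge N_0$. The argument in [1] yields no more, because it also has an additive error $O(1/N)$, which cannot be absorbed near a zero of $\chi$. The introduction of [1] does restrict the orientation, but the formal statement does not, and without a restriction it is false.

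**Proposition.** *Let $K\ge2$ and $\kappa\in C^5$. There is a region with $C^\infty$ boundary, satisfying the geometric hypotheses of [1], for which (L) fails for every choice of $c_1$, $N_0$ and $I$.*

### What is new

The proof of the theorem consists of two lemmas and one Fourier inversion. It uses no theorem about caps, no osculating circles, no asymptotics of special functions and no quoted localization estimate. Beyond calculus, it needs only Rodrigues' formula, Poisson summation and Cauchy's theorem.

It also gives more. The smoothness required of $\kappa$ does not depend on $K$. The error is $O(1/N)$ already for $C^2$ curves, for which [1, Remark 4.8] indicates $O(N^{-\varepsilon})$ with $\varepsilon<1$. Formula (2) shows that the curvature factor in (A) can be dropped. The proposition is also new, and it is not used in the proof of the theorem.

Several of the ideas are familiar. Euclidean limits of spherical wavelets appear in [8], and Poisson summation is used to localize zonal kernels in [9]. Approximating the edge by a tangent great circle is suggested in [1, Remark 4.8]. The main device here is a contour shift in Laplace's integral, which gives localization and a quantitative Euclidean limit at the same time.

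## 2. The wavelet is nearly planar

For $u=\theta(\cos\varphi,\sin\varphi)\in\mathbb R^2$ with $0\le\theta\le\pi$, let $y(u)\in\mathbb S^2$ be the point with coordinates $(\theta,\varphi)$. The surface element is $\frac{\sin|u|}{|u|}\,du$. Define the planar wavelet
$$
\psi(u)=\frac{\eta}{(2\pi)^{5/2}}\int_{\mathbb R^2}\kappa(|\xi|)\,\chi\Big(\arg\xi+\frac\pi2\Big)e^{iu\cdot\xi}\,d\xi .\tag{3}
$$
If $\kappa\in C^m$, integration by parts gives $|\psi(u)|\le C(1+|u|)^{-m}$.

**Lemma 1.** *Let $\kappa\in C^m$ with $m\ge3$. For $N\ge2K$ and $|u|\le\pi$,*
$$
|\Psi_N(y(u))|\le\frac{CN^2}{(1+N|u|)^{m}},\qquad
|\Psi_N(y(u))-N^2\psi(Nu)|\le\frac{CN}{(1+N|u|)^{m-2}} .
$$

*Proof.* **Step 1: a common form for both wavelets.** For a function $f$ of a variable $w$, put
$$
\Lambda_k[f]=\frac1{2\pi}\int_0^{2\pi}f(\cos\alpha)e^{ik\alpha}\,d\alpha .
$$
Write $z=\cos\theta+iw\sin\theta$. The classical integral of Laplace and Heine reads
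$$
Y_n^k=\sqrt{\frac{2n+1}{4\pi}}\;\frac{\sqrt{(n+k)!\,(n-k)!}}{n!}\;i^ke^{ik\varphi}\,\Lambda_k[z^n].\tag{4}
$$
To check it, let $w=\cos\alpha$ and $\zeta=ie^{-i\alpha}\sin\theta$, so that $z=((\cos\theta+\zeta)^2-1)/(2\zeta)$. By the formulas of Taylor and Rodrigues, the coefficient of $\zeta^k$ in $z^n$ is $\frac{n!}{(n+k)!}P_n^{(k)}(\cos\theta)$ for $k\ge0$. This gives (4) for $k\ge0$, and $\Lambda_{-k}=\Lambda_k$ gives the rest.

Set
$$
Q_k(t,h)=\Big(t+\frac h2\Big)\prod_{j=1}^{|k|}\sqrt{\frac{t+jh}{t-(j-1)h}},\qquad g_k(t)=\kappa(t)Q_k(t,1/N),\qquad g(t)=t\kappa(t).
$$
The function $Q_k$ is smooth on $[\frac12,2]\times[0,\frac1{2K}]$ and $Q_k(t,0)=t$. Hence $\|g_k-g\|_{C^m}\le C/N$. Write
$$
S_k(z)=\frac1N\sum_ng_k(n/N)z^n,\qquad \hat f(\lambda)=\int f(t)e^{i\lambda t}\,dt .
$$
Insert (4) into the definition of $\Psi_N$, and use the polar coordinates $|\xi|=t$, $\arg\xi=\varphi+\alpha$ in (3). With $a_k=(2\pi)^{-3/2}\eta\, b_ki^ke^{ik\varphi}$ we get
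$$
\Psi_N(y(u))=N^2\sum_ka_k\Lambda_k[S_k(z)],\qquad \psi(Nu)=\sum_ka_k\Lambda_k[\hat g(N\theta w)].\tag{5}
$$

**Step 2: Poisson summation.** If $f\in C^m(\mathbb R)$ is supported in $[\frac12,2]$, integration by parts gives
$$
|\hat f(\lambda)|+|(\hat f)'(\lambda)|\le C\|f\|_{C^m}(1+|\lambda|)^{-m}\qquad(\operatorname{Im}\lambda\ge0).\tag{6}
$$
So for $\operatorname{Im}\lambda\ge0$ and $|\operatorname{Re}\lambda|\le\pi$, Poisson summation yields
$$
S_k(e^{i\lambda})=\sum_{j\in\mathbb Z}\hat g_k\big(N(\lambda+2\pi j)\big)
=\hat g(N\lambda)+O\big(N^{-1}(1+N|\lambda|)^{-m}+N^{-m}\big).\tag{7}
$$
The first error term comes from $g_k-g$, and the second from the terms with $j\ne0$.

**Step 3: small $\theta$.** Substituting $w=\cos\alpha$ gives
$$
\Lambda_k[f]=\frac1\pi\int_{-1}^1f(w)\,\frac{T_{|k|}(w)}{\sqrt{1-w^2}}\,dw,
$$
where $T_{|k|}$ is the Chebyshev polynomial. For entire $f$, Cauchy's theorem lets us move the path to the upper unit semicircle $\Gamma$, since the singularities at $\pm1$ are only of order $1/2$. Therefore
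$$
|\Lambda_k[f]|\le C\max_\Gamma|f| .\tag{8}
$$

Let $w\in\Gamma$ and $\theta\le\theta_0$, where $\theta_0\in(0,1]$ is a small absolute constant. Then
$$
|z|^2=1-\sin2\theta\,\operatorname{Im}w\le1,\qquad z=1+i\theta w+O(\theta^2).
$$
Hence $z=e^{i\lambda}$ with $\operatorname{Im}\lambda\ge0$ and $\lambda=\theta w+O(\theta^2)$. Choose $\theta_0$ so that $|\lambda-\theta w|\le\theta/2$. The segment from $\theta w$ to $\lambda$ then lies in the closed upper half-plane, at distance at least $\theta/2$ from $0$. By (6),
$$
|\hat g(N\lambda)|\le C(1+N\theta)^{-m},\qquad|\hat g(N\lambda)-\hat g(N\theta w)|\le CN\theta^2(1+N\theta)^{-m}.
$$
Together with (7), this gives
$$
|S_k(z)|\le C(1+N\theta)^{-m},\qquad|S_k(z)-\hat g(N\theta w)|\le CN^{-1}(1+N\theta)^{2-m}.
$$
Both claims now follow from (5) and (8).

**Step 4: $\theta\ge\theta_0$.** Here we keep $w\in[-1,1]$, so $|z|\le1$. If $z=0$, then $S_k(z)=0$. Otherwise $z=e^{i\lambda}$ with $\lambda$ as in (7), and $|\lambda|\ge|1-z|\ge1-\cos\theta_0$. Hence $S_k(z)=O(N^{-m})$. So $\Psi_N(y(u))$ is $O(N^{2-m})$, as is $N^2\psi(Nu)$, and both claims follow. ∎

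## 3. The edge is nearly straight

Let $x$ be admissible. Rotate so that $x=e_3$ and $v'(p)=e_1$, and write $x_0=v(p)$ and $\nu=\nu(p)$. Then
$$
x_0=(0,-\sin s,\cos s),\qquad\nu=(0,\cos s,\sin s).\tag{9}
$$
Indeed, $x_0\perp e_1$, so (9) holds with some $s'=\pm d$ in place of $s$, and $x=x_0\cos s'+\nu\sin s'$. The geodesic from $x_0$ to $x$ meets $\partial A$ only at $x_0$, so the orientation forces $s'=s$.

**Lemma 2.** *Let $E$ be the set of $u$ with $|u|<\pi$ for which exactly one of the conditions $y(u)\in A$ and $u_2>-s$ holds. Then $|u_2+s|\le CB|u|^2$ on $E$.*

*Proof.* We first show that
$$
|y\cdot\nu|\le B|y-x_0|^2\qquad(y\in\partial A).\tag{10}
$$
If $y=v(t)$ with $t\in[a,b]$, then $|y\cdot\nu|\le\frac B2(t-p)^2$ by Taylor's formula, and $|y-x_0|\ge\frac34|t-p|$ by (1). For any other $y\in\partial A$, we have $|y\cdot\nu|\le|y-x_0|$ and $|y-x_0|\ge2d_\delta/\pi\ge1/B$. In both cases (10) follows.

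Since $|y-x_0|^2=2-2y\cdot x_0$, the sets
$$
D_\pm=\{y\in\mathbb S^2:\ \pm y\cdot\nu>B|y-x_0|^2\}
$$
are cut from the sphere by half-spaces, so they are connected. They miss $\partial A$ by (10), and they contain $x_0\cos\varepsilon\pm\nu\sin\varepsilon$ for small $\varepsilon>0$. Hence $D_+\subset A$ and $D_-\cap A=\emptyset$.

If $|u|<d$, both conditions in the lemma are equivalent to $s>0$, so $u\notin E$. If $d\le|u|<\pi$, then $|y(u)-x_0|\le2|u|$, and (9) gives
$$
y(u)\cdot\nu=u_2\frac{\sin|u|}{|u|}\cos s+\cos|u|\sin s=u_2+s+O(|u|^2).
$$
Thus $\pm(u_2+s)>(4B+C)|u|^2$ implies $y(u)\in D_\pm$, and then $u\notin E$. ∎

## 4. Proof of the theorem

For $N<2K$ the coefficients are bounded, so (a) and (2) are trivial. In proving these two estimates we therefore assume $N\ge2K$.

**Part (a).** The wavelet has mean zero, and $\mathbf 1_A$ is constant on the open ball of radius $d$ about $x$. Subtract this constant and apply Lemma 1 with $m=\ell+2$:
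$$
|W_N|\le C\int_{|u|\ge d}\frac{N^2\,du}{(1+N|u|)^{\ell+2}}\le\frac C{(1+Nd)^\ell}.
$$

**Part (b).** In the coordinates of Section 3, $R$ is the rotation by $\gamma$ about $e_3$. Let $\psi_\gamma$ be $\psi$ rotated by $\gamma$. It is given by (3) with $\arg\xi-\gamma$ in place of $\arg\xi$. Lemma 1 with $m=5$ and the bound $|1-\frac{\sin\theta}{\theta}|\le\theta$ give
$$
\Psi_N(R^{-1}y(u))\,\frac{\sin|u|}{|u|}=N^2\psi_\gamma(Nu)+O\big(N(1+N|u|)^{-3}\big).
$$
Integrate this over $\{|u|<\pi:\ y(u)\in A\}$. The left side gives $W_N$, and the error term contributes $O(1/N)$.

Next replace the domain of integration by the half-plane $u_2>-s$. The region $|u|\ge\pi$ contributes $O(N^{-3})$. By Lemma 2, $E\cap\{|u|\le\rho\}$ has area at most $CB\rho^3$. Splitting $E$ at the radii $2^j/N$, we find
$$
\int_EN^2|\psi_\gamma(Nu)|\,du\le C\sum_{j\ge0}N^2\,2^{-5j}\,B\,(2^j/N)^3\le CB/N .
$$
After rescaling we obtain
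$$
W_N=H(Ns)+O(B/N),\qquad H(\sigma)=\int_{u_2>-\sigma}\psi_\gamma(u)\,du .
$$

It remains to compute $H$. By Fourier inversion in $u_1$, only the frequencies $\xi=(0,\pm t)$ contribute to $H'$:
$$
H'(\sigma)=\int_{\mathbb R}\psi_\gamma(u_1,-\sigma)\,du_1
=\frac{\eta}{(2\pi)^{3/2}}\int\kappa(t)\big[\chi(-\gamma)e^{i\sigma t}+\chi(\pi-\gamma)e^{-i\sigma t}\big]dt .
$$
The bracket times $\eta$ equals $2\chi(\gamma)\cos\sigma t$ for odd $K$ and $-2\chi(\gamma)\sin\sigma t$ for even $K$. In both cases $H'=\chi(\gamma)F'$. Since $H$ and $F$ both vanish at $-\infty$, we get $H=\chi(\gamma)F$. This proves (2).

To deduce (A), put $G(\sigma)=\int\kappa(t)e^{i\sigma t}\,dt/t$. The main term of (A) is
$$
\frac{\chi(\gamma)\,\varsigma^K}{\sqrt{2\pi^3}}\operatorname{Re}\big[\mu\,e^{-i\omega}G(Nd)\big],\qquad\mu=e^{id/2}\sqrt{\frac{\sin\phi}{\sin(\phi-s)}} .
$$
With $\mu$ replaced by $1$, this expression is $\chi(\gamma)F(Ns)$. Since $\phi^*\le\phi\le\pi/2$ and $d\le\phi^*/4$,
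$$
\Big|\frac{\sin(\phi-s)}{\sin\phi}-1\Big|\le\frac d{\sin\phi^*}\le\min\Big(Bd,\frac\pi8\Big),
$$
so $|\mu-1|\le CBd$. By (6), the two main terms differ by at most $CBd\,|G(Nd)|\le CB/N$.

**Part (c).** Up to a constant, $F$ is the sine or cosine transform of $\kappa(t)/t\not\equiv0$, so $F\not\equiv0$. As $|F|$ is continuous and even, there are $c_1>0$ and an open interval $I\subset(0,\infty)$ with $|F(\pm\sigma)|\ge2c_1$ for $\sigma\in I$. Now apply (2). ∎

## 5. Proof of the proposition

For $K\ge2$, Parseval's identity and the binomial theorem give
$$
\frac1{2\pi}\int_0^{2\pi}\chi(\gamma)\,\chi\Big(\gamma+\frac\pi2\Big)d\gamma=\sum_kb_k^2e^{ik\pi/2}=\cos^{K-1}\frac\pi2=0 .
$$
Since $\chi$ has only finitely many zeros in a period, it must change sign at some $\gamma_0$. Fix $\varepsilon>0$ so that $\gamma_0$ is its only zero in $[\gamma_0-\varepsilon,\gamma_0+\varepsilon]$. For $x\ne\pm e_3$, let $r_0(x)$ be the eastward unit vector at $x$, rotated counterclockwise by $\gamma_0$.

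Take $A=\{\theta<\pi/2+f(\varphi)\}$, where $f$ is smooth and $2\pi$-periodic, $|f|<1$, $f=0$ on $[-1,0]$, and $f'>0$ on $(0,1]$. The boundary runs east along the equator up to the point $v(p_0)=e_1$ and then leaves it. A sufficiently short interval $[a,b]$ centred at $p_0$ satisfies the hypotheses of [1]. For $p$ near $p_0$ and small $s>0$, the point
$$
x(p,s)=v(p)\cos s+\nu(p)\sin s
$$
lies in a tubular neighbourhood of $\partial A$. It is admissible, with nearest boundary point $v(p)$ and signed distance $s$.

Suppose that (L) holds. Since $F$ is analytic and not identically zero, we may shrink $I$ so that it is bounded and $\inf_I|F|>0$. Let $N$ be large, $Ns\in I$, and $p<p_0$. By (2), the real coefficient $W_N$ at $x(p,s)$ has opposite signs for $\gamma=\gamma_0\pm\varepsilon$, so it vanishes at some angle in between. By (L), that angle is $\gamma_0$. As $v'(p)$ points east at $x(p,s)$, we conclude that
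$$
W_N(x,r_0(x))=0\tag{11}
$$
on a nonempty open set of points $x$.

Now $W_N(x,r)$ is a polynomial in $(x,r)$, and $r_0$ is real analytic. Hence (11) holds for all $x\ne\pm e_3$ and all large $N$.

Finally, fix $\sigma\in I$. Fix $p>p_0$ so close to $p_0$ that the angle $\beta$ from $v'(p)$ to the eastward direction at $v(p)$ satisfies $0<|\beta|<\varepsilon$. For $x_N=x(p,\sigma/N)$, formula (2) gives
$$
W_N(x_N,r_0(x_N))\longrightarrow\chi(\gamma_0+\beta)F(\sigma)\ne0 ,
$$
which contradicts (11). ∎
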